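\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\fq}{\mathfrak q}
\newcommand{\sr}{\mathsf r}
\newcommand{\sd}{\mathsf d}
\newcommand{\se}{\mathsf e}
\newcommand{\sv}{\mathsf v}
\newcommand{\sx}{\mathsf x}
\newcommand{\sz}{\mathsf z}
\newcommand{\sn}{\mathsf n}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
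\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\Om}{\overline{\mathcal O}}
\newcommand{\Oo}{\widetilde{\mathcal O}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}

\title{Finite time blowup of small smooth solutions to the 2D full compressible Euler equations of Chaplygin gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Small smooth perturbations of a 2D Chaplygin gas at rest are known to be global when they are isentropic and irrotational, or radially symmetric. When they are isentropic with vorticity of size $\delta$, they live for a time $c/\delta$. It has been asked, in connection with Majda's conjecture, whether all small perturbations are global. We prove that, when the entropy is allowed to vary, there are $C_0^\infty$ perturbations, arbitrarily small in the Schwartz topology, whose solutions blow up in finite time. The solution stays uniformly close to the rest state and its pressure gradient stays bounded, while the vorticity and the entropy gradient become unbounded. The lifespan is at most $\delta^{-1-o(1)}$, where $\delta$ is the distance of the data from a radial equilibrium. The same holds for ideal polytropic gases. The proof uses a cascade of Rayleigh--Taylor unstable layers inside a slow vortex, a right inverse of the linearized compressible equations with polynomial bounds, and a coercivity estimate which is valid over many turns of the vortex.
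\end{abstract}

\tableofcontents

\section{Introduction}

For smooth flows, the 2D full compressible Euler equations can be written as
\begin{equation}\label{Euler}
\left\{\begin{aligned}
&\p_t\rho+\dive(\rho u)=0,\\
&\p_t(\rho u)+\dive(\rho u\otimes u)+\nabla P=0,\\
&\p_tS+u\cdot\nabla S=0,
\end{aligned}\right.
\end{equation}
where $\rho,u,S,P$ are the density, velocity, entropy and pressure. We consider smooth state equations of the form
\begin{equation}\label{eos}
P=\Pi\big(\rho/\mathfrak m(S)\big),\qquad \Pi'>0,\quad \mathfrak m>0,\quad \mathfrak m'\ne0 .
\end{equation}
This class contains the ideal polytropic gases and the Chaplygin gases
\begin{equation}\label{chap}
P=P_0-\mathfrak m(S)/\rho .
\end{equation}
The initial data are perturbations of a rest state with $\bar\rho>0$:
\begin{equation}\label{data}
(\rho,u,S)(0,x)=(\bar\rho+\rho^0(x),\,u^0(x),\,\bar S+S^0(x)),\qquad (\rho^0,u^0,S^0)\in C_0^\infty(\R^2).
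\end{equation}

For polytropic gases, small solutions can develop shocks (see \cite{Al93,LS}), and the vorticity can become infinite at an implosion \cite{CCSV}. For \eqref{chap}, every characteristic field is linearly degenerate. Majda \cite[p.~89]{Ma} conjectured that smooth solutions of such systems are typically global unless the solution itself becomes unbounded. For small data, global existence was proved by Alinhac \cite{Al01} in the isentropic irrotational case, and in \cite{DWY,HY20} for radially symmetric flows with variable entropy; see \cite{WZZ} for large swirl. Without symmetry, Hou and Yin \cite{HY21} obtained the lifespan $c/\delta$ for isentropic flows with vorticity of size $\delta$. They announced the same bound for perturbations of size $\delta$ of small radial solutions of \eqref{Euler}, and asked whether small solutions of the full Chaplygin system are always global \cite[Remarks 1.4 and 1.6]{HY21}. For data with vorticity and no symmetry, the conjecture is still listed as open in \cite{GY}.

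We show that no smallness condition in the Schwartz seminorms
\[
\|f\|_{(n)}=\sum_{|\alpha|\le n}\|(1+|x|)^n\p^\alpha f\|_{L^\infty(\R^2)}
\]
guarantees global existence.

\begin{theorem}\label{main}
Assume \eqref{eos}. For every integer $n_0\ge3$ and every $\ve>0$ there are data \eqref{data} with $\|(\rho^0,u^0,S^0)\|_{(n_0)}\le\ve$ whose smooth solution has a finite lifespan $T_*$ and the following properties.
\begin{enumerate}
\item[(i)] On $[0,T_*)\times\R^2$ one has $|(\rho-\bar\rho,u,S-\bar S)|\le\ve$, and $\nabla P$ and $\dive u$ are bounded.
\item[(ii)] $\displaystyle\limsup_{t\uparrow T_*}\|\curl u(t)\|_{L^\infty}=\limsup_{t\uparrow T_*}\|\nabla S(t)\|_{L^\infty}=\infty$.
\item[(iii)] There is a radial equilibrium with $u=0$ and constant pressure whose distance $\delta$ from the data in $\|\cdot\|_{(n_0)}$ satisfies $\delta\le\ve$ and $T_*\le\delta^{-1-1/n_0}$.
\end{enumerate}
\end{theorem}

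\begin{remark}
By (i), the singularity is neither a shock nor an implosion. Thus, for the 2D Chaplygin system, linear degeneracy does not prevent gradient blowup of bounded solutions, however small the data. By (iii), the exponent in the lifespan $c/\delta$ cannot be improved for the full system, whichever Schwartz seminorm is used to measure $\delta$.
\end{remark}

\begin{remark}
There is a single profile $\Phi\in\bigcap_sH^s(\R^2)$ such that the perturbation $\ve\Phi$ has finite lifespan for every rational $\ve\in(0,1]$. Indeed, enumerate these numbers as $\ve_i$ and take data $\Phi_i$ from Theorem \ref{main} with $\|\Phi_i\|_{(i+3)}\le c2^{-i}\ve_i$. Let $\Phi$ be a sum of widely separated translates of $\Phi_i/\ve_i$, and use finite speed of propagation.
\end{remark}

\begin{remark}
The supports of our data grow as $\ve\to0$. The question in \cite{HY21} is phrased for small multiples of one fixed $C_0^\infty$ profile, and we do not decide that version. The isentropic 2D problem also remains open. We make no claim that the blowup is stable.
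\end{remark}

The proof belongs to the family of layer cascades initiated by C\'ordoba and Mart\'inez-Zoroa \cite{CM}; see \cite{CLM} for forced incompressible flows of variable density. Alp\"oge and Buckmaster \cite{AB} obtained blowup for the Boussinesq equations with a smooth force. OpenAI \cite{OA} obtained unforced blowup for the 3D incompressible Euler equations (see also \cite{Zh}). Unforced blowup for the Boussinesq equations is due to Chen, Hou and Xiang on $\T^2$ (see the account in \cite{SWZ}), and to Shao, Wei and Zhang \cite{SWZ} on $\R^2$ and for axisymmetric Euler flows. From \cite{OA} we take the correction of errors by a two-point problem in time, and the one-sided bound on the pressure Hessian which makes that problem coercive. The idea of turning a layer by an inclined shear until its vorticity returns to zero appears in the Boussinesq works. These results concern incompressible fluids, and the following points are needed in addition.

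\smallskip
$\bullet$ A two-point problem in time is ill posed for sound waves. We impose it only on the vortical part and solve the acoustic part forward. The acoustic energy is controlled independently of the size of $\nabla u$, because the flow is almost stationary in the frame of the particle which carries the layers.

$\bullet$ Gravity is supplied by the centripetal acceleration of a vortex. Small data give a weak stratification, so the instability needs many turns of the vortex, and the pressure Hessian bound fails on that time scale. We recover coercivity from an identity of Howard's type \cite{Ho}. For the related absence of conjugate points along radial flows, see \cite{DMSY}.

$\bullet$ The cascade has to start from a static stratification. We use a step with three layers, which turns any nearly static unstable stratification into a much steeper one of the same kind. Only expansions of finite order are needed.
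\smallskip

Section \ref{s2} contains the Lagrangian formulation and the induction hypotheses. The linearized equations are solved in Section \ref{s3}. Section \ref{s4} adds one layer, and Section \ref{s5} combines three layers into the induction step. Theorem \ref{main} is proved in Section \ref{s6}. The quadratic form of the vortex is computed in Appendix \ref{app}.

\section{Some preliminaries}\label{s2}

\subsection{The Lagrangian formulation and the background vortex}

Put $m=\mathfrak m(S)/\mathfrak m(\bar S)$ and $q=m\bar\rho/\rho$. Then $P$ is a decreasing function of $q$. Define $h$ by $dh=-\bar\rho^{-1}q\,dP$ and $h|_{q=1}=0$, and write $q=\fq(h)$. After a change of the unit of time, $\fq'(0)=1$. With $D=\p_t+u\cdot\nabla$, system \eqref{Euler} becomes
\begin{equation}\label{red}
mDu=\nabla h,\qquad Dq=q\dive u,\qquad Dm=0,\qquad q=\fq(h).
\end{equation}
It is invariant under $(t,x)\mapsto(Rt,Rx)$. Until Section \ref{s6} we work on $\T^2=(\R/10\mathbb Z)^2$. We write $Jy=y^\perp=(-y_2,y_1)$.

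Let $N$ be a large integer and let $G$ be large in terms of $N$. Constants $C$, including those in exponents, are independent of $N$ and $G$. Set
\[
r_0=G^{-N},\quad r_1=4r_0,\quad r_2=G^2r_0,\quad r_3=2r_2,\quad T_0=G^{-1/4},\quad \beta=10^{-3}.
\]
Fix smooth nonincreasing functions $\mathfrak w,\mathfrak s$ vanishing on $[2,\infty)$, with $\mathfrak w=1$ on $[0,1]$, $\mathfrak s$ constant near $0$, and $\mathfrak s'(1)=-1$. With $W(r)=G\mathfrak w(r/r_2)$, the fields
\begin{equation}\label{vortex}
u_0=W(|x|)x^\perp,\qquad m=1+G^{-1}\mathfrak s(|x|/r_0),\qquad h_0=\int_{|x|}^\infty mW^2r\,dr
\end{equation}
form a steady solution of \eqref{red}, with flow $X_0(t,a)=e^{tW(|a|)J}a$.

The functions $m(a)$ and $K(a)=\fq(h_0(a))$ of the label $a$ are fixed from now on. For $U=(X,h)(t,a)$, with $X-a$ and $h$ periodic, define
\[
F=\nabla_aX,\qquad q=K\det F,\qquad \cE(U)=(\cE_1,\cE_2)=\big(mF^T\ddot X-\nabla_ah,\ q-\fq(h)\big).
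\]
If $q>0$, then $X(t,\cdot)$ is a diffeomorphism, and we regard functions of $a$ also as functions of $x=X(t,a)$. Thus $u=\dot X$, and $D$ is $\p_t$ at fixed $a$. If moreover $\cE(U)=0$, then \eqref{red} holds. We write $U_0=(X_0,h_0)$ and $F_0=\nabla X_0$.

\subsection{The induction hypotheses}

The layers will be centered at $a_0=(r_0,0)$. Put $\sr=|a-a_0|$, $\nu=\nabla\log m(a_0)$ and
\begin{gather*}
M=\dot FF^{-1},\qquad H=-(\ddot F+\ddot X\otimes\nabla_a\log m)F^{-1},\qquad \kappa=q/\fq'(h),\\
\hat F=e^{-GtJ}F,\qquad \hat A=e^{-GtJ}\ddot X,\qquad \hat H=-(\p_t^2\hat F+\hat A\otimes\nabla_a\log m)\hat F^{-1}.
\end{gather*}
For an exact solution, $mH=-\nabla_x^2h$. The hats refer to the frame rotating with the core of the vortex. Matrix inequalities are meant in the sense of quadratic forms. For $\la\ge\la_0:=\exp(G^{1/20})$ let
\[
\Gamma=\exp\sqrt{\log\la},\qquad L=\log^2\la,\qquad \vartheta=1-1/\log\la .
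\]
Let $T\in[T_0/2,T_0]$ and let $\ell\ge1$ be an integer. We call $U$ a \emph{$\la$-state of level $\ell$} on $[0,T]$ if the following hold.
\begin{enumerate}
\item[(H1)] $|\p_{t,a}^\alpha(U-U_0)|\le C_\alpha\la^{|\alpha|}$ for all $\alpha$, and $\|\cE(U)\|_{C^1}\le\la^{-\ell}$. The $C_\alpha$ are fixed in Section \ref{s4}.
\item[(H2)] $|\p_t^i(F-F_0)|\le\vartheta\min\{\Gamma,r_0^4\sr^{-\beta}\}$ for $i\le2$. Also $|\p_t^i(X-X_0)|\le\vartheta r_0^4$ for $i\le3$, and $|\p_t^i(h-h_0)|\le\vartheta r_0^4$ for $i\le1$.
\item[(H3)] $\hat H\le\vartheta/(8(T-t)^2)$ for $|a|\le r_1$.
\end{enumerate}
At $a=a_0$, put $\bar\nu=\hat F(T)^{-T}\nu$ and $\gamma^2=\hat A(T)\cdot\bar\nu$. We say that the state has the \emph{window} $I=[T-L/\gamma,T]\subset[T_0/2,T_0]$ if
\begin{enumerate}
\item[(H4)] $\gamma\ge L^4$, the angle between $\bar\nu$ and $\hat A(T)$ is at most $L^{-3}$, and
\[
\sum_{i\le2}\gamma^{-i}\big|\p_t^i\big(\hat F(t,a_0)\hat F(T,a_0)^{-1}-\mathrm{Id}\big)\big|\le L^{-3}\qquad(t\in I).
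\]
\end{enumerate}
In a window, the fluid near $a_0$ is almost at rest in the rotating frame and is Rayleigh--Taylor unstable with rate $\gamma$.

We write $A\preceq B$ if $A\le C_\epsilon\la^\epsilon B$ for every $\epsilon>0$. Here $C_\epsilon$ may depend on $N$, $\ell$ and the number of derivatives involved, but not on $G$, $\la$ or the state. Thus $G^N\preceq1$ and $\Gamma\preceq1$. By (H1), (H2) and interpolation,
\begin{equation}\label{coef}
|\p^\alpha(F^{\pm1},u,m,q,\kappa,K)|\preceq\la^{2|\alpha|},\qquad |\p_{t,a}^\alpha\cE(U)|\preceq\la^{|\alpha|-\ell}.
\end{equation}
The first estimate holds in both $(t,a)$ and $(t,x)$.

\subsection{Pointwise estimates and the Helmholtz decomposition}

Let $U$ be a $\la$-state. Put $\sd=\operatorname{dist}(x,X(t,a_0))$, $\varrho=\sd^{-10\beta}$, $w=u-\dot X(t,a_0)$ and $\mathcal C=-\ddot X\otimes\nabla_xm$.

\begin{lemma}\label{pw}
With $\theta=G^Cr_0^\beta$, we have
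\begin{gather*}
G|(m,q,\kappa)-(1,1,1)|+|D(q,\kappa)|+|\nabla_x(q,\kappa)|\le C,\\
|M|+|DM|+|H|+|\mathcal C|+|D\mathcal C|\le\theta\varrho,\\
|w|\le r_0^{1/4}\varrho^{-2},\qquad |Dw|+|w||M|+|w||\nabla_xm|\le C.
\end{gather*}
\end{lemma}
\begin{proof}
The first line follows from (H1), (H2) and the identities $q=\fq(h)+\cE_2$ and $\nabla_xh=m\ddot X-F^{-T}\cE_1$. Since $|F^{\pm1}|\le G^C\sr^{-\beta}$, integration along segments gives first $\sd\le G^C\sr^{1-\beta}$ and then $\sr\le G^C\sd^{1-2\beta}$. The quantities in the second line are at most $G^C\sr^{-4\beta}$ for $|a|\le r_3$, and at most $Cr_0^4\sr^{-4\beta}$ elsewhere. Hence they are at most $G^Cr_0^\beta\sr^{-5\beta}\le\theta\varrho$.

Next, $|Dw|\le C$ by (H2), and $|w|\le G^C\min\{r_0,\sr^{1-\beta}\}\le G^Cr_0^{1/2}\sd^{1/4}$. On the support of $\nabla m$, the matrix $F_0$ is a rotation and $\sr\le3r_0$. There
\[
|w|\le CG\sr+Cr_0^4\sr^{1-\beta},\qquad |\nabla_xm|\le C(Gr_0)^{-1}(1+r_0^4\sr^{-\beta}).
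\]
These bounds give the third line.
\end{proof}

Let $\langle\cdot,\cdot\rangle$ be the inner product for the measure $da/K=dx/q$. For a displacement $\eta=F\xi$, write
\[
\Div\eta=q\dive_x(\eta/q)=K\dive_a(\xi/K).
\]
We also denote this by $\Div\xi$ when working in labels. It is the adjoint of $-\nabla$, and
\begin{equation}\label{comm}
D\nabla_x\phi=\nabla_xD\phi-M^T\nabla_x\phi,\qquad D\Div\eta=\Div(D\eta-M\eta).
\end{equation}
Every vector field splits as $Y=\bP Y+\bQ Y$, with $\Div\bP Y=0$ and $\bQ Y=m^{-1}\nabla_x\phi$.

\begin{lemma}\label{helm}
For $|i|\le3$, $\|\varrho^i\bQ Y\|_{L^2}\le C\|\varrho^iY\|_{L^2}$. Moreover $\|\varrho^3\bQ Y\|_{L^2}\le C\|\Div Y\|_{L^2}$.
\end{lemma}
\begin{proof}
We have $\nabla\phi=\nabla\Delta^{-1}\dive\big(Y/q+(1-(mq)^{-1})\nabla\phi\big)$. The weights $\varrho^{2i}$ are uniformly in the class $A_2$, so $\nabla\Delta^{-1}\dive$ is bounded on $L^2(\varrho^{2i})$ \cite{St}. Since $mq-1$ is small, the last term can be absorbed. For the second estimate, use also $H^1\subset L^4$ and $\varrho^3\in L^4$.
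\end{proof}

\subsection{The linearized operator}

With $\eta=F\xi$, $\upsilon=F\dot\xi=D\eta-M\eta$, $g=mF^TF$ and $\Omega=m(F^T\dot F-\dot F^TF)$, define
\begin{equation}\label{P}
\begin{split}
\cP\xi&=mF^T(\ddot\eta+H\eta)=F^T\big(m(D\upsilon+M\upsilon)+\mathcal C\eta\big)\\
&=\p_t(g\dot\xi)+\Omega\dot\xi+F^T\mathcal CF\xi
=m\hat F^T\big(\p_t^2(\hat F\xi)+\hat H\hat F\xi\big)+2Gm\det F\,J\dot\xi .
\end{split}
\end{equation}
Each expression equals $mF^T(F\ddot\xi+2\dot F\dot\xi)-(\xi\cdot\nabla_am)F^T\ddot X$.

\begin{lemma}\label{lin}
For $V=(\xi,\pi)$, put $\Theta V=(\eta,h')=(F\xi,\,m\ddot X\cdot F\xi-\pi)$. Then
\[
\cE(U+\Theta V)=\cE(U)+\mathcal LV+\mathcal B\xi+\mathcal Q(V),
\]
where the matrix $\mathcal B$ is linear in $(\cE(U),\nabla\cE(U))$ and
\begin{align*}
\mathcal LV&=\big(\cP\xi+\nabla\pi,\ q\Div\xi+\fq'(h)\pi\big),\\
\mathcal Q(V)&=\big(m(\nabla\eta)^T\ddot\eta,\ K\det\nabla\eta-\fq(h+h')+\fq(h)+\fq'(h)h'\big).
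\end{align*}
\end{lemma}
\begin{proof}
The linear part of $\cE_1$ is $mF^T\ddot\eta-(\nabla(m\ddot X))^TF\xi+\nabla\pi$. The antisymmetric part of $F^T\nabla(m\ddot X)=-mF^THF$ equals that of $\nabla\cE_1$, which gives the first component. The variation of $q$ is $q\Div\xi+\xi\cdot\nabla q$. Finally, $h'=\xi\cdot(\nabla h+\cE_1)-\pi$ and $\nabla q=\fq'(h)\nabla h+\nabla\cE_2$.
\end{proof}

\section{Estimates of the linearized equations}\label{s3}

In this section $U$ is a $\la$-state, and $\|\cdot\|$ is the norm of $L^2([0,T]\times\T^2)$. We study the problem
\begin{equation}\label{bvp}
\cP\xi+\nabla\pi=f,\quad \pi=-\kappa\Div\xi,\qquad
\xi(0)=0,\quad \Div\dot\xi(0)=0,\quad \bP(F\xi)(T)=0 .
\end{equation}

\subsection{Coercivity on divergence free displacements}

\begin{lemma}\label{coer}
If $\Div\xi=0$ and $\xi(0)=\xi(T)=0$, then $-\int_0^T\langle\cP\xi,\xi\rangle\,dt\ge G^{-C}\|D(F\xi)\|^2$.
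\end{lemma}
\begin{proof}
Put $\xi^*=\xi/K$, which is divergence free, and $\hat\eta=\hat F\xi$. Let $\mathcal I=\iint_{|a|<r_1}m|\p_t\hat\eta|^2K^{-1}da\,dt$. For $|a|<r_1$ we use the last form in \eqref{P}. By (H3) and Hardy's inequality $\int_0^T|\hat\eta|^2(T-t)^{-2}dt\le4\int_0^T|\p_t\hat\eta|^2dt$, its first term contributes at least $\mathcal I/2$. Its second term contributes
\[
-2G\iint_{|a|<r_1}mq\;\xi^*\cdot J\dot\xi^*\,da\,dt .
\]

We claim that replacing $mq$ by $1$ here costs at most $CT\mathcal I$. Let $\varsigma(t)=(mq)(t,a_0)$. By (H2) and Lemma \ref{pw},
\[
G|mq-\varsigma|\le C(\sr/r_0)^{1/2},\qquad |\xi\cdot J\dot\xi|\le C|\hat\eta|\big(|\p_t\hat\eta|+r_0^3\sr^{-2\beta}|\hat\eta|\big).
\]
So $mq$ may be replaced by $\varsigma$. Next, $G|\varsigma-1|\le C$. Writing $\xi^*=\nabla^\perp\psi$ in the disc, we have $\int_{|a|<r_1}\xi^*\cdot J\dot\xi^*\,da=\pm\oint_{|a|=r_1}\psi\,d\dot\psi$. By the trace theorem, this is bounded by $C$ times the product of the $L^2$ norms of $\xi^*$ and $\dot\xi^*$ on $\{3r_0<|a|<r_1\}$. On that annulus $|\xi|+|\dot\xi|\le C(|\hat\eta|+|\p_t\hat\eta|)$. The claim follows.

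For $|a|>r_1$, we have $m=1$ and $|K-1|+\sum_{i\le2}|\p_t^i(F-F_0)|\le G^Cr_0$. Therefore
\[
-\int_0^T\langle\cP\xi,\xi\rangle dt\ge\frac14\mathcal I+Q_0(\xi^*)-G^Cr_0\iint_{|a|>r_1}|\dot\xi^*|^2,
\]
where $Q_0$ is defined in \eqref{Q0}. Lemma \ref{howard} completes the proof, since $N$ is large.
\end{proof}

\subsection{Elementary energy estimates}

In this subsection gradients are taken in $x$.

\begin{lemma}\label{ac}
Let $b=m^{-1}\nabla\varphi$, $D\varphi+\pi=f_3$ and $D(\pi/\kappa)+\Div b=f_4$. Then
\[
E=\int\Big(\frac m2|b|^2+\frac{\pi^2}{2\kappa}+\frac\pi\kappa\,w\cdot\nabla\varphi\Big)\frac{dx}q
\]
is equivalent to $\|(b,\pi)\|_{L^2}^2$, and
\[
\big|\dot E-\langle b+\pi w/\kappa,\nabla f_3\rangle-\langle\pi+w\cdot\nabla\varphi,f_4\rangle\big|\le CE .
\]
\end{lemma}
\begin{proof}
We omit the terms containing $f_3$ and $f_4$. By \eqref{comm}, the first two terms of $E$ have derivative $-\langle mb,Mb\rangle+O(E)$. The derivative of the third term is
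\begin{multline*}
-\langle\Div b,w\cdot\nabla\varphi\rangle-\langle\pi/\kappa,w\cdot\nabla\pi\rangle+\langle\pi/\kappa,(Dw-Mw)\cdot\nabla\varphi\rangle\\
=\langle mb,(\nabla w)b\rangle-\tfrac12\langle\Div(w/m),|\nabla\varphi|^2\rangle+\tfrac12\langle\Div(w/\kappa),\pi^2\rangle+O(E).
\end{multline*}
Since $\nabla w=M$, the two terms containing $M$ cancel. The two divergences are bounded by Lemma \ref{pw}, because $\dive w=Dq/q$.
\end{proof}

\begin{lemma}\label{L2}
Smooth solutions of \eqref{bvp} satisfy $\|(\xi,\dot\xi,\pi)\|\preceq\|f\|$.
\end{lemma}
\begin{proof}
Put $\tilde f=F^{-T}f$, and write
\[
\eta_1=\bP\eta,\quad \eta_2=\bQ\eta=m^{-1}\nabla\phi,\quad y=\bP\upsilon,\quad b=\bQ\upsilon=m^{-1}\nabla\varphi .
\]
Let $\cN=\|D\eta_1\|+\|b\|+\|\pi\|$. Lemma \ref{helm} gives $\|\varrho^3\eta_2\|\le C\|\pi\|$.

\emph{The vortical part.} By \eqref{comm},
\[
mD^2\eta_2=\nabla D^2\phi-m\big(2M^TD\eta_2+(M^2+DM)^T\eta_2\big).
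\]
Test the equation $m(D^2\eta+H\eta)+\nabla\pi=\tilde f$ with $\eta_1$, which vanishes at $t=0$ and $t=T$. Integrate the term containing $D\eta_2$ by parts in time. Lemmas \ref{pw} and \ref{coer} give
\begin{equation}\label{vort}
\|D\eta_1\|\le G^C(\|\tilde f\|+\theta\|\pi\|).
\end{equation}

\emph{The acoustic part.} By \eqref{comm} again,
\begin{equation}\label{yb}
y=D\eta_1-M\eta_1-\bP(M+M^T)\eta_2,\qquad b=D\eta_2-M\eta_2+\bP(M+M^T)\eta_2 .
\end{equation}
Hence $\|\varrho^{-1}y\|+\|\eta\|+\|D\eta\|\le C\cN$. Put $\varpi=D\varphi+\pi$ and $\Psi=2mMy+\mathcal C\eta$. The second form in \eqref{P} gives
\begin{equation}\label{split}
m(Dy-My)+\nabla\varpi=\tilde f-\Psi-m(M-M^T)b,\qquad \Div(Dy-My)=0 .
\end{equation}
Lemmas \ref{pw} and \ref{helm} then yield
\[
\|\varrho^{-2}(Dy,\nabla\varpi)\|\le C(\|\tilde f\|+\theta\cN),\qquad
\|\varrho^{-2}\Psi\|+\|\varrho^{-3}D\Psi\|\le C\theta(\|\tilde f\|+\cN).
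\]

Apply Lemma \ref{ac} with $f_3=\varpi$ and $f_4=0$; note that $E(0)=0$. Since $M-M^T$ is antisymmetric, \eqref{split} gives $\langle b,\nabla\varpi\rangle=\langle b,\tilde f-\Psi\rangle$. Multiply the energy inequality by $T-t$ and integrate. As $T$ is small and $|w|\le\varrho^{-2}$, we obtain
\[
\|(b,\pi)\|^2\le C(\|\tilde f\|+\theta\cN)\cN+C\Big|\int_0^T(T-t)\langle b,\Psi\rangle dt\Big| .
\]
Insert \eqref{yb} in the last integral and move $D$ from $\eta_2$ to $(T-t)\Psi$. There are no boundary terms. The integral is therefore at most $C\theta(\|\tilde f\|+\cN)\|\varrho^3\eta_2\|$. Together with \eqref{vort}, this gives $\cN^2\le G^C(\|\tilde f\|^2+\theta\cN^2)$. Since $N$ is large, $\cN\le G^C\|\tilde f\|$, and the lemma follows.
\end{proof}

\subsection{Higher order estimates and solvability}

Let $|f|_n=\sum_{i\le n}\la^{10(n-i)}\|\nabla^if\|_{L^2(\T^2)}$, and let $\|f\|_n$ be the $L^2$ norm of $|f|_n$ in time. By \eqref{coef}, the versions of these norms in $a$ and in $x$ are equivalent in the sense of $\preceq$. Differentiation and induction on $n$ also give
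\begin{equation}\label{ell}
\Div(g^{-1}\nabla_a\phi)=\Div Y\quad\Longrightarrow\quad|\nabla\phi|_n\preceq|Y|_n .
\end{equation}
Define $\Box\varphi=D(\kappa^{-1}D\varphi)-\Div(m^{-1}\nabla_x\varphi)$.

\begin{lemma}\label{wave}
For every $n$, $\ \sup_t|(D\varphi,\nabla\varphi)|_n\preceq|(D\varphi,\nabla\varphi)(0)|_n+\|\Box\varphi\|_n$.
\end{lemma}
\begin{proof}
By Duhamel's principle, it suffices to treat $\Box\varphi=0$, with any initial time. Let $Z=\p_t+\dot X(t,a_0)\cdot\nabla_x$ and $\p=(Z,\nabla_x)$. The field $Z$ commutes with $\nabla_x$, and the principal part of $\Box$ is $\kappa^{-1}(Z+w\cdot\nabla)^2-m^{-1}\Delta$. By Lemma \ref{pw}, $|Z\kappa|+|Zm|+|Zw|\le C$ and $w$ is small. In particular, the part of $\Box$ which does not contain $Z$ is uniformly elliptic. Thus, for any $\phi$,
\[
|[\Box,Z]\phi|_0\le C|\p^2\phi|_0+\la^5|\p\phi|_0,\qquad
|\p^2\phi|_0\le C(|\p Z\phi|_0+|\Box\phi|_0)+\la^5|\p\phi|_0 .
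\]
Repeated use of the equation, of elliptic regularity and of \eqref{coef} shows that $|\p\varphi|_n$ and $\sum_{i\le n}\la^{10(n-i)}|\p Z^i\varphi|_0$ are equivalent in the sense of $\preceq$.

Now $[\Box,Z^n]$ is the sum of $n[\Box,Z]Z^{n-1}$ and of $i$-fold commutators applied to $Z^{n-i}$, with $i\ge2$. The latter are second order operators with coefficients $\preceq\la^{2i+2}$. Hence
\[
|\Box Z^n\varphi|_0\le C_n|\p Z^n\varphi|_0+R_n,\qquad R_n\preceq\la^{10}|\p\varphi|_{n-1},
\]
where $C_n$ depends only on $n$. Apply Lemma \ref{ac} to $Z^n\varphi$, with $\pi=-DZ^n\varphi$. Gronwall's inequality and induction on $n$ give the result.
\end{proof}

\begin{lemma}\label{high}
For smooth $f$, problem \eqref{bvp} has a smooth solution. The norms $\cN_n=\|(\xi,\dot\xi,\pi)\|_n$ satisfy
\begin{equation}\label{rec}
\cN_n\preceq\la^C\big(\cN_{n-1}+\|(f,\dot f)\|_n\big)\qquad(n\ge1),
\end{equation}
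with $C$ independent of $n$.
\end{lemma}
\begin{proof}
We work in labels, and first prove \eqref{rec} for smooth solutions. Let $\mathcal R=\cN_{n-1}+\|(f,\dot f)\|_n$. Write $\dot\xi=y+g^{-1}\nabla\varphi$ with $\Div y=0$. Normalize $\varphi$ so that $\varphi(0)=0$ and $\varpi=\dot\varphi+\pi$ has mean zero. Then
\begin{equation}\label{star}
g\dot y+\nabla\varpi=f-(\dot g+\Omega)y-\Omega g^{-1}\nabla\varphi-F^T\mathcal CF\xi .
\end{equation}
By \eqref{ell}, $\|(y,\dot y,\nabla\varpi,\varphi,\dot\varphi)\|_{n-1}\preceq\la^C\mathcal R$.

The matrix $g^{-1}\Omega g^{-1}$ is antisymmetric, say $\varsigma J$, and
\[
\Div(\varsigma J\nabla\varphi)=-\Div\big(\varphi KJ\nabla(\varsigma/K)\big).
\]
So \eqref{star} implies $\Div(g^{-1}\nabla\varpi)=\Div Y$, where $Y$ is a linear combination of the undifferentiated quantities $f,y,\xi,\varphi$. Differentiating this in $t$ and using \eqref{ell}, we get $\|(\varpi,\dot\varpi)\|_n\preceq\la^C\mathcal R$. Since $\Box\varphi=\p_t(\varpi/\kappa)$ and $\dot\varphi(0)=\varpi(0)$, Lemma \ref{wave} gives
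\[
\|(\dot\varphi,\nabla\varphi,\pi)\|_n\preceq\la^C\mathcal R .
\]

Next write $\xi=\xi_1+g^{-1}\nabla\phi$ with $\Div\xi_1=0$. From $\Div(g^{-1}\nabla\phi)=\Div\int_0^tg^{-1}\nabla\varphi$ we get $\|(\nabla\phi,\nabla\dot\phi)\|_n\preceq\la^C\mathcal R$. Hence
\[
\cP\xi_1+\nabla(\pi+\ddot\phi)=f_1,\qquad \|f_1\|_n\preceq\la^C\mathcal R .
\]
For $|\alpha|\le n$, apply $\p_a^\alpha$ and test with $K\p_a^\alpha(\xi_1/K)$. This field has $\Div=0$ and vanishes at $t=0$ and $t=T$, so the gradient drops out. The commutators have the form $\p_tY_1+Y_2$ with $\la^{10(n-|\alpha|)}\|Y_i\|\preceq\la^C\cN_{n-1}$. Lemma \ref{coer} gives $\|(\xi_1,\dot\xi_1)\|_n\preceq\la^C\mathcal R$, which proves \eqref{rec}.

For existence, note that the equations form a symmetric hyperbolic system for $(\xi,\dot\xi,\pi)$ with smooth coefficients. Let $\mathcal H^n=\{y_0\in H^n:\Div y_0=0\}$. Solve the system with $f=0$, $\xi(0)=0$ and $\dot\xi(0)=y_0$, and put $\mathcal S_\tau y_0=\tau^{-1}\xi_1(\tau)$. The operators $\mathcal S_\tau$ on $\mathcal H^n$ are norm continuous in $\tau\in(0,T]$. By \eqref{star}, they tend to the identity in norm as $\tau\to0$.

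Since (H3) is inherited by shorter intervals, our estimates hold on each $[0,\tau]$, with constants depending on $\tau$. Apply them to $\xi-(t/\tau)\xi_1(\tau)$ and use \eqref{star}. This shows that each $\mathcal S_\tau$ is bounded below. The index of semi-Fredholm operators is locally constant \cite[Ch.~IV]{Ka}, so $\mathcal S_T$ is invertible on every $\mathcal H^n$. Adding a suitable homogeneous solution to the solution with zero data now solves \eqref{bvp}.
\end{proof}

\begin{corollary}\label{inv}
There is an absolute constant $d\ge1/\beta$ such that the following holds with $\mu=\la^d$. If $f=(f_1,f_2)$ satisfies $|\p^\alpha f|\preceq\mu^{|\alpha|}$ for all $\alpha$, then $\mathcal LV=f$ has a solution with $|\p^\alpha V|\preceq\mu^{|\alpha|+C}$ for all $\alpha$.
\end{corollary}
\begin{proof}
Subtracting $f_2/\fq'(h)$ from $\pi$ reduces the equation to \eqref{bvp}. If $d$ is large, Lemmas \ref{L2} and \ref{high} give $\cN_n\preceq\mu^{n+C}$. Time derivatives are obtained from the equations, and pointwise bounds from the Sobolev inequality.
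\end{proof}

\section{Construction of one oscillatory layer}\label{s4}

For a unit vector $e$, put $v=\hat F(t,a_0)e$. The amplitude of a plane wave with displacement along $e$ solves
\begin{equation}\label{ode}
\p_t(|v|^2\dot z)=(\nu\cdot e)(\hat A\cdot v)z\qquad\text{at }a=a_0 .
\end{equation}
The wave changes $\hat F$ into $\hat F^+=\hat F(\mathrm{Id}+z\,e\otimes e^\perp)$. Let $\hat H^+$ be formed from $\hat F^+$ and $\hat A$. Since $(\hat F^+)^{-T}e^\perp=\hat F^{-T}e^\perp$, we have
\begin{equation}\label{Hplus}
\hat H^+-\hat H=-\big(\ddot zv+2\dot z\dot v-z(\nu\cdot e)\hat A\big)\otimes\hat F^{-T}e^\perp .
\end{equation}
This is linear in $z$. By \eqref{ode}, the vector in parentheses is orthogonal to $v$.

\begin{lemma}\label{layer}
Let $\ell$ exceed a large absolute constant, and let $\la$ be large in terms of $N$ and $\ell$. Let $U$ be a $\la$-state of level $\ell$, and let $I=[t_0,T]\subset(0,T]$ with $|I|\ge\Gamma^{-10}$. Let $z$ be a nowhere vanishing solution of \eqref{ode} on $I$ such that
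\begin{equation}\label{adm}
\begin{gathered}
|z|\le\Gamma^{10},\qquad|\dot z|\le\Gamma^{10}|z|,\qquad |z(t')|\le\Gamma|z(t)|\quad(t'\le t),\\
|z|\le\exp(-\log^{3/2}\la)\quad\text{on the first half of }I .
\end{gathered}
\end{equation}
Assume that $\hat H^+\le\vartheta/(8(T-t)^2)$ on $I$. Then there is a $\la^{2\ell}$-state $U'$ of level $\ell+1$ on $[0,T]$ such that
\begin{gather}
\|\hat F'-\hat F^+\|_{C^2(I)}+\|\hat A'-\hat A\|_{C^1(I)}\le\la^{-1}\quad\text{at }a_0,\label{jet}\\
\|U'-U\|_{C^{\lfloor\ell/2d\rfloor}([0,t_0]\times\T^2)}\le\la^{-1}.\label{past}
\end{gather}
\end{lemma}
\begin{proof}
Let $k=\la^\ell$ and $\mu=\la^d$. Since $\ell$ is large, every factor $\mu^C$ below is at most $k^{1/100}$. Denote by $B$ the ball $\{\sr\le1/\mu\}$.

\emph{Step 1. The amplitude equation.} For a scalar $y$,
\[
m^{-1}e\cdot\cP(ye)=\p_t(|Fe|^2\dot y)-(e\cdot\nabla\log m)(\ddot X\cdot Fe)y .
\]
At $a_0$, the solution with right side $f$ and zero data at $t_0$ is $y=z\int_{t_0}^t|v|^{-2}z^{-2}\int_{t_0}^{t'}zf$. By \eqref{adm},
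\begin{equation}\label{green}
|y|+|\dot y|\preceq|z|\sup_I|f/z| .
\end{equation}
By (H1), the coefficients vary by at most $\la^{-3}$ over $B$. A Neumann series therefore gives \eqref{green} at every label in $B$. Let $z(t,a)$ be the homogeneous solution with the same data as $z$ at $t_0$. Then $z(t,a)-z(t)=O(\la^{-2})$ in $C^2_t$. Differentiating the equation gives $|\p^\alpha z(t,a)|\preceq|z(t)|\mu^{|\alpha|}$.

\emph{Step 2. The first approximation.} We use functions of $(t,a,\tau)$ which are $2\pi$-periodic in $\tau$, and replace $\nabla$ by $\nabla+ke^\perp\p_\tau$. At the end we put $\tau=ke^\perp\cdot(a-a_0)$. The splitting into mean and oscillating parts is standard; see \cite{Ch,OA}.

Write $f\in\Om(\epsilon)$ if $f$ is independent of $\tau$ and $|\p^\alpha f|\preceq\epsilon\mu^{|\alpha|}$ for all $\alpha$. Write $f\in\Oo(\epsilon)$ if $f$ has mean zero in $\tau$, is supported in $(t_0,T]\times B$, and satisfies $|\p^\alpha\p_\tau^if|\preceq\epsilon|z(t)|\mu^{|\alpha|}$ for all $\alpha,i$. For an oscillating error $\tilde r=(\tilde r_1,\tilde r_2)$, put
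\[
[\tilde r]=(e\cdot\tilde r_1,\ k^{-1}e^\perp\cdot\tilde r_1,\ k^{-1}\tilde r_2).
\]

Let $\iota_0=\exp(-\log^{2/3}\la)$. Choose a periodic $\psi$ of mean zero with $\psi'(0)=1$, $-\iota_0\le\psi'\le1$ and $|\psi^{(i)}|\preceq1$. Choose a cutoff $0\le\chi(a)\le1$, supported in $B$ at scale $1/\mu$, with $\chi(a_0)=1$. Choose a cutoff $\chi_1(t)$ which vanishes near $t_0$ and equals $1$ on the second half of $I$. Set
\[
V_0=\big(k^{-1}\chi\chi_1z(t,a)\psi(\tau)e,\ 0\big)\in\Oo(k^{-1}).
\]

We examine $\mathcal Q$ in Lemma \ref{lin}. The component $e\cdot\mathcal Q_1$ contains no factor $k$. The components $e^\perp\cdot\mathcal Q_1$ and $\mathcal Q_2$ contain at most one, because $\det(\p_\tau\eta\otimes e^\perp)=0$. Such a factor always multiplies the $\tau$-derivative of an oscillating function. Using this, $e\cdot e^\perp=0$ and \eqref{coef}, we find for $V=V_0$ that
\begin{equation}\label{res}
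\cE(U+\Theta V)=r_{\rm cut}+\bar r+\tilde r,\qquad \bar r\in\Om(\epsilon),\quad[\tilde r]\in\Oo(\epsilon k^{-1/2}),
\end{equation}
with $\epsilon=k^{-0.95}$. Here $r_{\rm cut}$ consists of the terms of $e\cdot\mathcal L_1V_0$ in which $\chi_1$ is differentiated. By \eqref{adm}, it is smaller than any power of $k^{-1}$, together with its derivatives. We leave it unchanged.

\emph{Step 3. Reduction of the error.} Suppose that \eqref{res} holds with $\epsilon\le k^{-0.95}$ and $V-V_0\in\Om(k^{-0.9})+\Oo(k^{-1.4})$. By Corollary \ref{inv}, there is $\bar V\in\Om(\mu^C\epsilon)$ with $\mathcal L\bar V=-\bar r$. Define $\tilde V=(ye+y^\perp e^\perp,\tilde\pi)$ by
\begin{gather*}
k\p_\tau\tilde\pi=-e^\perp\cdot\tilde r_1,\qquad kq\,\p_\tau y^\perp=-\tilde r_2,\\
e\cdot\cP(ye)=-e\cdot\big(\tilde r_1+\nabla_a\tilde\pi+\cP(y^\perp e^\perp)\big),
\end{gather*}
with zero means in $\tau$, and zero data for $y$ at $t_0$. By Step 1, $\tilde V\in\Oo(\mu^C\epsilon k^{-1/2})$. Moreover $[\mathcal L\tilde V+\tilde r]\in\Oo(\mu^C\epsilon k^{-3/2})$.

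Since $\mathcal B\in\Om(\mu/k)$, the new terms containing $\mathcal B$ gain a factor $\mu^C/k$. By the structure of $\mathcal Q$, the mean part of $\mathcal Q(V+\bar V+\tilde V)-\mathcal Q(V)$ has size
\[
\mu^C\big(k^{-0.9}\cdot\epsilon+k\cdot k^{-1}\cdot\epsilon k^{-1/2}\big).
\]
Its oscillating part, measured by $[\,\cdot\,]$, has size
\[
\mu^C\big(k^{-1}\cdot\epsilon+k^{-0.9}\cdot\epsilon k^{-1/2}\big).
\]
Thus \eqref{res} holds for $V+\bar V+\tilde V$, with $\epsilon$ replaced by $\epsilon k^{-1/4}$. We stop after finitely many steps, when $\epsilon\le k^{-2\ell-10}$.

\emph{Step 4. The new state.} Put $\tau=ke^\perp\cdot(a-a_0)$ and $Y=U+\Theta V-U_0$. Then $|\p^\alpha Y|\preceq k^{|\alpha|}$ and $|Y|\le Cr_0^4$. Extend $Y$ to $t\in\R$ by an extension operator which is bounded on every $W^{n,\infty}$. Fix a Schwartz function $\Phi$ on $\R^3$ whose Fourier transform equals $1$ near $0$. Put $\la'=k^2$ and
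\[
U'=U_0+\la'^3\Phi(\la'\cdot)*Y,\qquad C_\alpha=\|\p^\alpha\Phi\|_{L^1}.
\]
This regularization changes each derivative by less than any power of $k^{-1}$. So (H1) holds with $\la'$ and $\ell+1$. For $t\le t_0$ only the mean corrections are present, which gives \eqref{past}.

Furthermore, $U'-U=O(k^{-1/2})$ in $C^3_t$. Outside $I\times B$, $F'-F=O(k^{-1/4})$ in $C^2_t$. On $I\times B$,
\[
\hat F'(t,a)=\hat F(t,a_0)\big(\mathrm{Id}+\varsigma z(t)\,e\otimes e^\perp\big)+O(\la^{-3/2})\quad\text{in }C^2_t,
\]
where $\varsigma=\chi\psi'\in[-\iota_0,1]$ is independent of $t$. This proves \eqref{jet}. It also gives $|\p_t^iF'|\le\Gamma^C$ on $B$ for $i\le2$. On the other hand, $\Gamma'=\Gamma^{\sqrt{2\ell}}$, and $r_0^4\sr^{-\beta}\ge r_0^4\la$ on $B$. All the other errors are much smaller than the margin provided by $\vartheta'-\vartheta\ge1/(2\log\la)$. Hence (H2) holds.

Finally, by \eqref{Hplus}, on $I\times B$ we have
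\[
\hat H'=\big((1-\varsigma)\hat H+\varsigma\hat H^+\big)(t,a_0)+O(\la^{-1}).
\]
If $\varsigma\ge0$, this is a convex combination of two matrices which satisfy (H3). If $\varsigma<0$, it differs from $\hat H$ by $O(\iota_0\Gamma^C)$. In both cases the error is absorbed by $\vartheta'-\vartheta$, and the same is true outside $I\times B$. This proves (H3).
\end{proof}

\section{Amplification of the entropy gradient}\label{s5}

In this section $\hat F,\hat A,\hat H$ are evaluated at $a_0$. We add three layers in one window. The first layer turns the third one past the position in which its fronts are orthogonal to $\hat A$. The second layer turns it back, so that it reaches this position again just as its shear vanishes. The third layer is large and carries the next window. We use small absolute constants $\sigma,p,\iota$, chosen in this order.

\subsection{The rescaled amplitude equation and its model}

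Let $U$ have the window $I$. Let $O$ be the rotation taking $(0,1)$ to the direction of $\hat A(T)$, and put
\[
\sB=O\operatorname{diag}(1,\iota),\qquad \sE=\hat F(T)^{-1}\sB,\qquad s=s_++\iota\gamma(t-T),\qquad s_+=\log(1+3\sigma/4).
\]
Thus $I$ becomes $[s_-,s_+]$ with $s_-=s_+-\iota L$. We keep $\sB$, $\sE$, $\gamma$ and $A_0=|\hat A(T)|$ fixed. For $U$, and for the states built from it, define
\[
\sF=\sB^{-1}\hat F\sE,\quad \sA=\frac{\sB^T\hat A}{\iota A_0},\quad \sn=\frac{A_0\sE^T\nu}{\iota\gamma^2},\quad
\sH(y)=\frac{\sB y\cdot\hat H\sB y}{(\iota\gamma)^2}.
\]
From now on, primes on rescaled quantities denote $d/ds$. By (H2) and (H4), the state $U$ satisfies
\begin{equation}\label{static}
\|\sF-\mathrm{Id}\|_{C^2}+\|\sA-(0,1)\|_{C^1}+|\sn-(0,1)|=O(L^{-3}),\qquad \sH(y)=-y_2^2+O(L^{-3})|y|^2 .
\end{equation}

For a vector $\se$, put $\sv=\sF\se$ and $\mathsf a=\sv_1^2+\iota^2\sv_2^2$. Take $e$ parallel to $\sE\se$, and multiply the amplitude in Section \ref{s4} by $\det\sE/|\sE\se|^2$. Then \eqref{ode} and \eqref{Hplus} become
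\begin{gather}
(\mathsf az')'=(\sn\cdot\se)(\sA\cdot\sv)z,\qquad \sF^+=\sF(\mathrm{Id}+z\,\se\otimes\se^\perp),\label{sode}\\
\sH^+(y)-\sH(y)=\frac{(\sn\cdot\se)\sA_2z-\iota^2(\sv_2z''+2\sv_2'z')}{\sv_1\det\sF}\,(\sv^\perp\cdot y)^2 .\label{sH}
\end{gather}
The function $R=\mathsf az'/z$ solves
\begin{equation}\label{ric}
R'=(\sn\cdot\se)(\sA\cdot\sv)-R^2/\mathsf a .
\end{equation}
By the \emph{model} we mean these equations on $(-\infty,s_+]$ with $\iota=0$ and $\sA=\sn=(0,1)$, starting from $\sF=\mathrm{Id}$. Put $\sx=e^s$, $\sx_0=1+\sigma$ and $\varkappa=1+1/\sx_0$, and let $b\in[1/5,1/3]$.

\begin{lemma}\label{model}
The model has the following three successive layers.
\begin{enumerate}
\item[(1)] $\se=(1,-1)$ and $z=\sx$.
\item[(2)] $\se=(1,-\varkappa)$, $\sv=(1-\sx/\sx_0,\ \sx/\sx_0-\varkappa)$ and $z=-(b/\varkappa)(\sigma\sx/\sv_1)^\varkappa$. After this layer, the first column of $\sF$ is $(1+\omega,-\omega')$, where $\omega=\sx-b(\sigma\sx)^\varkappa\sv_1^{1-\varkappa}$.
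\item[(3)] $\se=(1,p)$, $\sv_1\ge1/2$ and $R=p(1-\omega)+O(p^2\sx)$.
\end{enumerate}
In (3), $R$ is positive at $s=0$ and $s=s_+$ for all $b$. Its minimum on $[0,s_+]$ is negative for $b=1/5$ and positive for $b=1/3$.
\end{lemma}
\begin{proof}
Part (1) is immediate. In (2) we have $\sv_1^2z'=\varkappa\sv_1z$ and $(\sv_1z)'=-\sv_2z$. These identities give the equation for $z$ and the formula for the first column. Since $\sv_1\ge\sigma/8$ in (2), we have $0\le\sx-\omega\le C\sigma\sx^\varkappa$.

In (3), $\sv=(1+\omega+O(p\sx),\,-\omega'+p+O(p\sx))$. So, as long as $|\Delta|\le1$, the function $\Delta=R/p-1+\omega$ satisfies
\[
\Delta'=-p(2\Delta+\Delta^2)+O(p\sx).
\]
This equation has a solution with $\Delta=O(p\sx)$.

Finally, write $\sx=1+\sigma y$ with $0\le y\le3/4$. As $\sigma\to0$, $(1-\omega)/\sigma$ converges uniformly to $b/(1-y)-y$. This function is positive at both endpoints, and its minimum is $2\sqrt b-1$. The last assertions follow by taking $\sigma$ small and then $p$ small.
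\end{proof}

\subsection{The induction step}

\begin{lemma}\label{step}
Let $\ell$ and $\la$ be as in Lemma \ref{layer}. Let $U$ be a $\la$-state of level $\ell$ with window $I=[t_0,T]$. Then there is a $\la^{8\ell^3}$-state $U^\sharp$ of level $\ell+1$, on an interval $[0,T^\sharp]$, which has a window $I^\sharp\subset(T-C/\gamma,T)$ and satisfies
\[
\|U^\sharp-U\|_{C^{\lfloor\ell/2d\rfloor}([0,t_0]\times\T^2)}\le3/\la .
\]
At some time between $t_0$ and $I^\sharp$, its vorticity at $a_0$ exceeds $\gamma$ in absolute value.
\end{lemma}
\begin{proof}
Let $o(1)$ denote quantities which tend to zero, uniformly in $s$ and $b$, as first $\la\to\infty$ and then $\iota\to0$.

\emph{Comparison with the model.} For each of the three directions, we solve \eqref{ric} for the current state with $R(s_-)=|\se_2|$. Suppose that the coefficients are within $o(1)$ of those of the model. Denote the model solutions by $R_*$ and $z_*$. The difference $R-R_*$ satisfies a linear equation with coefficient $-(R+R_*)/\mathsf a$ and source $o(1)$. This coefficient is at most $-|\se_2|$ outside a fixed bounded interval, as long as $R-R_*$ is small. Hence $R-R_*=o(1)$ on $[s_-,s_+]$. For the same reason, a change of size $\epsilon$ in the coefficients changes $R$ and $R'$ by $O(\epsilon)$.

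If $z(s_+)=z_*(s_+)$, it follows that
\[
z=z_*e^{o(1)(s_+-s)},\qquad |z'|+|z''|=O(|z|),\qquad \|z-z_*\|_{C^2}=o(1).
\]
In particular, $|z|\le e^{-cL}$ on the first half of $I$. Also $\gamma^2\le CG\Gamma$ and $|\sE^{\pm1}|=O(\Gamma)$. So \eqref{adm} holds for $z$ and for $\Gamma z$, with any of the parameters $\la$, $\la^{2\ell}$, $\la^{4\ell^2}$. In each application of Lemma \ref{layer}, the error \eqref{jet} is $O(\la^{-1/2})$ in the rescaled variables. Thus the comparison passes from one layer to the next, starting from \eqref{static}. Finally, \eqref{sH} becomes
\begin{equation}\label{sign}
\sH^+(y)-\sH(y)=(1+o(1))\frac{\se_2z}{\sv_1}(\sv^\perp\cdot y)^2 .
\end{equation}

\emph{The first layer.} Here $\se_2z<0$, so $\hat H^+\le\hat H$. Lemma \ref{layer} gives a state $U^{(1)}$.

\emph{The second layer.} For each $b$, form $\sF^+$ from $U^{(1)}$ and the second layer. Let $R^b$ solve \eqref{ric} for this $\sF^+$ and $\se=(1,p)$. It depends continuously on $b$ and has the sign properties of Lemma \ref{model}. By the intermediate value theorem, there is a $b$ with $\min_{[0,s_+]}R^b=0$. The minimum is attained at an interior point $s_*$, so
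\begin{equation}\label{return}
R^b(s_*)=(R^b)'(s_*)=0 .
\end{equation}

We fix this $b$ and check the Hessian bound. In the next two displays $\sv$ is as in Lemma \ref{model}(2), and $C$ is independent of $\sigma$. We have $0<\se_2z/\sv_1\le C\sigma\sx\sv_1^{-2}$. Hence \eqref{static} and \eqref{sign} give
\[
\sH^+(y)\le-y_2^2+C\sigma y_2^2+C\sigma\sx\sv_1^{-2}y_1^2+O(L^{-3})|y|^2 .
\]
Moreover $(s_+-s)^2\sx\sv_1^{-2}\le C$ and $s_+-s\le L$. For small $\sigma$ we conclude that
\[
\sH^+(y)\le\frac{y_1^2}{16(s_+-s)^2}\le\frac{|\sB y|^2}{16(s_+-s)^2}.
\]
This means that $\hat H^+\le1/(16(T-t)^2)$. Lemma \ref{layer} gives a state $U^{(2)}$.

\emph{The third layer.} Now let $\sF$ refer to $U^{(2)}$, and let $\se=(1,p)$. Let $\sz$ be the corresponding solution of \eqref{sode} with $\sz(s_*)=1$. By \eqref{return} and \eqref{ric},
\begin{equation}\label{flat}
|\sz'(s_*)|+|\sz''(s_*)|+|(\sA\cdot\sv)(s_*)|=O(\la^{-1/2}),\qquad \sz'''=O(1).
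\end{equation}
Take $z=-\Gamma\sz$. Then $\se_2z<0$, and Lemma \ref{layer} applies once more. Let $U^\sharp$ be the resulting state, restricted to $t\le T^\sharp$, where $T^\sharp$ corresponds to $s_*$.

It remains to check (H4). Up to errors $O(\la^{-1/4})$,
\begin{align*}
\sF^\sharp(s_*)^{-T}\sn&=\sF(s_*)^{-T}\sn+\Gamma(\sn\cdot\se)\,\sv^\perp(s_*)/\det\sF(s_*),\\
\sF^\sharp(s)\sF^\sharp(s_*)^{-1}&=\sF(s)\big(\mathrm{Id}-\Gamma(\sz(s)-1)\,\se\otimes\se^\perp\big)\sF(s_*)^{-1}\qquad\text{in }C^2 .
\end{align*}
By \eqref{flat}, $\sv^\perp(s_*)$ is a positive multiple of $\sA(s_*)$ up to $O(\la^{-1/2})$. So the first identity shows that the angle in (H4) is $O(1/\Gamma)$, and that $\gamma^\sharp$ is comparable to $\Gamma^{1/2}\gamma$. The new window therefore lies in $|s-s_*|\le CL^\sharp\Gamma^{-1/2}$. On this set, \eqref{flat} gives
\[
\Gamma^{1-i/2}|\p_s^i(\sz-1)|\le C(L^\sharp)^3\Gamma^{-1/2}\qquad(i\le2).
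\]
By the second identity, the sum in (H4) obeys the same bound. Since $L^\sharp=64\ell^6\log^2\la$ is smaller than any power of $\Gamma$, (H4) follows.

At $s=-1$ we have $R\ge p/2$, so $|z'|\ge c\Gamma$. The third layer adds a shear of size comparable to $\gamma|z'|$ to the velocity gradient, which was $O(G+\gamma)$. This proves the assertion on the vorticity. The $C^{\lfloor\ell/2d\rfloor}$ bound follows from \eqref{past}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $N$ large, with $(N-2n_0-4)(1+1/n_0)>N$. Choose $\ell_0$ large, with $\ell_0\ge2d(n_0+2)$. Let $\la_*(\ell)$ be the lower bound on $\la$ in Lemma \ref{step}. It does not depend on $G$, so we may take $G$ so large that $\la_0\ge\la_*(\ell_0)$.

The vortex $U_0$ is an exact solution. For $|a|\le r_1$ it satisfies
\[
\hat F=\mathrm{Id},\qquad \hat A=-G^2a,\qquad \hat H=G^2a\otimes\nabla\log m\le0 .
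\]
Moreover $\nu$ is parallel to $\hat A(a_0)$, $\gamma^2=G/m(a_0)$ and $L=G^{1/10}$. Thus $U_0$ is a $\la_0$-state of level $\ell_0$ on $[0,T_0]$, and it has a window.

Apply Lemma \ref{step} repeatedly. This gives $\la_j$-states $U_j$ of levels $\ell_j$, with windows $[t_j,T_j]$. We put $\ell_{j+1}=\ell_j+1$ if $\la_{j+1}\ge\la_*(\ell_j+1)$, and $\ell_{j+1}=\ell_j$ otherwise. Then $\ell_j\to\infty$. The windows are nested and shrink to a point $T_\infty\le T_0$, and $t_j$ increases strictly to $T_\infty$.

By Lemma \ref{step}, $U_j$ converges in $C^\infty([0,t]\times\T^2)$ for each $t<T_\infty$. By (H1), the limit $U$ satisfies $\cE(U)=0$. It therefore gives a smooth solution of \eqref{red} on $[0,T_\infty)\times\T^2$. By (H2), $|(h,u,m-1)|\le C/G$, and $\nabla h=mDu$ and $\dive u=Dq/q$ are bounded.

On $[0,t_j]$, we have $U-U_j=O(1/\la_j)$ in $C^{n_0+2}$. Hence (H4) gives $|\nabla_xm|\ge c\gamma_j^2\to\infty$ at $(t_j,a_0)$. Likewise, by Lemma \ref{step}, $|\curl u|\ge\gamma_j/2$ at $a_0$ at some time in $[t_j,t_{j+1}]$.

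We now pass to $\R^2$. The Eulerian data of $U$ differ from \eqref{vortex} by at most $\la_0^{-1/2}$ in $C^{n_0+1}$. Multiply $(h,u,m-1)(0)$ by a cutoff which equals $1$ for $|x|\le3$ and $0$ for $|x|\ge4$. The propagation speeds are less than $2$, and $T_\infty\le1/4$. So the solution on $\R^2$ agrees with the periodic one for $|x|\le5/2$. For $|x|\ge3/2$ it is determined by the small data in $|x|\ge1$. There it is smooth and small in $C^1$ up to time $T_\infty$, by the local existence theory \cite{Ma}. Thus the lifespan is exactly $T_\infty$, and (i) and (ii) hold.

Finally, replace $(h,u,m)(t,x)$ by $(h,u,m)(r_0t,r_0x)$. The lifespan becomes $T_*=T_\infty/r_0\le G^{N-1/4}$. The new data are
\[
m=1+G^{-1}\mathfrak s(|x|),\qquad u=Gr_0\,\mathfrak w(|x|/G^2)\,x^\perp,\qquad h=h_0(r_0x),
\]
up to a remainder. This remainder is supported in $|x|\le4G^N$ and has size $O(\la_0^{-1/2})$ in $C^{n_0}$, so it is smaller than any power of $G^{-1}$ in $\|\cdot\|_{(n_0)}$. The function $h_0(r_0x)$ is supported in $|x|\le2G^2$ and is $O(G^6r_0^2)$ in $C^{n_0}$.

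Consequently the data have size $O(1/G)$ in $\|\cdot\|_{(n_0)}$. Their distance from the equilibrium $(h,u,m)=(0,0,1+G^{-1}\mathfrak s(|x|))$ is $\delta\le G^{2n_0+4-N}$. The change of unknowns between $(h,u,m)$ and $(\rho,u,S)$ is smooth, so these bounds also hold for $(\rho,u,S)$ when $G$ is large. The choice of $N$ gives $T_*\le\delta^{-1-1/n_0}$. Taking $G$ large in terms of $\ve$ completes the proof.
\end{proof}

\appendix
\section{Derivation of the quadratic form of the vortex}\label{app}

Let $\xi^*$ be divergence free and vanish at $t=0$ and $t=T\le1$. With $\eta=F_0\xi^*$ and $H_0=-\ddot F_0F_0^{-1}$, define
\begin{equation}\label{Q0}
Q_0(\xi^*)=\iint_{|a|>r_1}\big(|\dot\eta|^2-\eta\cdot H_0\eta\big)\,da\,dt-2G\iint_{|a|<r_1}\xi^*\cdot J\dot\xi^*\,da\,dt .
\end{equation}

\begin{lemma}\label{howard}
$Q_0(\xi^*)\ge G^{-C}\iint_{|a|>r_1}|\dot\xi^*|^2\,da\,dt$.
\end{lemma}
\begin{proof}
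For $|a|>r_3$ the integrand is $|\dot\xi^*|^2$. For $|a|\le r_3$, regard $\eta$ as a divergence free field of $x=X_0(t,a)$. Denote its polar components by $(\zeta,\eta_\phi)$, and let $D=\p_t+W\p_\phi$ act on these components. We have $H_0=\nabla_x(W^2x)$. After an integration by parts in time, the integrand is
\[
|D\zeta|^2+|D\eta_\phi|^2-4W\eta_\phi D\zeta-2rWW'\zeta^2\quad(r>r_1),\qquad -4G\eta_\phi D\zeta\quad(r<r_1).
\]

Extend $\eta$ by zero in time and expand it in the modes $e^{i(n\phi+\tau t)}$. For $n=0$ we have $\zeta=0$, and only $|D\eta_\phi|^2$ remains. For $n\ne0$ we have $\eta_\phi=i(r\zeta)'/n$ and $D=in\Sigma$, where $\Sigma=W+\tau/n$. Use
\[
r|(r\zeta)'|^2=r^3|\zeta'|^2-r|\zeta|^2+(|r\zeta|^2)',\qquad (\Sigma^2-2W\Sigma)'=-2WW'.
\]
The outer integrand, multiplied by $r$, becomes
\[
\Sigma^2\big(r^3|\zeta'|^2+(n^2-1)r|\zeta|^2\big)+\big((\Sigma^2-2W\Sigma)|r\zeta|^2\big)' .
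\]
The inner region contributes $-2G\Sigma|r\zeta|^2$ at $r=r_1$. Since $W(r_1)=G$ and $W(r_3)=0$, the $n$th mode contributes
\[
\mathcal W_n-\int(\Sigma^2|r\zeta|^2)(r_1)\,d\tau,
\]
where
\[
\mathcal W_n=\int\Big\{\int_{r_1}^{r_3}\Sigma^2\big(r^3|\zeta'|^2+(n^2-1)r|\zeta|^2\big)dr+(\Sigma^2|r\zeta|^2)(r_3)\Big\}d\tau .
\]

We claim that
\begin{equation}\label{Wn}
\iint_{r_1<r<r_3}\big(|D\zeta|^2+|D\eta_\phi|^2\big)\,r\,dr\,d\tau\le CG^2\mathcal W_n .
\end{equation}
This is clear for $|n|\ge2$. For $|n|=1$, $\mathcal W_n$ controls $D(r\zeta')$ and $r_3\p_t\zeta(r_3)$. By the Poincar\'e inequality in time, it also controls $r\zeta'$ and $r_3\zeta(r_3)$. Hence it controls $\p_t(r\zeta')$, with the loss of a factor $G$. Now apply Hardy's inequality
\[
\int_{r_1}^{r_3}|f|^2r\,dr\le C\int_{r_1}^{r_3}|f'|^2r^3dr+Cr_3^2|f(r_3)|^2
\]
to $f=\zeta$ and $f=\p_t\zeta$. This proves \eqref{Wn}.

On $[r_1,r_2]$, the function $\Sigma$ is independent of $r$, and $|\zeta(r_1)-\zeta(r)|^2\le(2r_1^2)^{-1}\int_{r_1}^{r_2}r^3|\zeta'|^2dr$. Averaging over $r\in[r_2/2,r_2]$ gives
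\[
r_1^2|\zeta(r_1)|^2\le\frac34\int_{r_1}^{r_2}r^3|\zeta'|^2dr+C\frac{r_1^2}{r_2^2}\int_{r_2/2}^{r_2}|\zeta|^2r\,dr .
\]
Since $r_1/r_2=4G^{-2}$, \eqref{Wn} shows that the negative boundary term is at most $(3/4+CG^{-2})\mathcal W_n$ in absolute value. Thus each mode contributes at least $\mathcal W_n/8$. Summing \eqref{Wn} over $n$ and using $|F_0^{-1}|+|\dot F_0|\le G^C$ proves the lemma.
\end{proof}

\end{document}
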